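\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsbsy,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\rmd{{\rm d}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large\bf All closed-form solutions of a $\boldsymbol{k}$th order,
$\boldsymbol{n}$th degree superlinear differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\ge3$ and $l/n>1$, power functions are shown to be the only nonzero
solutions of $(\rmd^ky/\rmd x^k)^n=y^l$ that can be built from linear
differential equations, abelian functions and algebraic differential equations
of order at most two. For $k=3,4$, and for almost all integer values of $l/n$ in
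each higher order, the remaining solutions admit no reduction of order at all,
apart from the energy integral when $k$ is even.
\end{abstract}

\section*{Introduction}

Exact solutions guide much of our understanding of nonlinear phenomena. They are
usually found by assuming a form for the solution, and this method cannot tell
us whether another form would give more. Nair~\cite{nair} found a power solution
of $(y^{(k)})^n=y^l$ for $l\ne n$, and suggested that it might help to produce
others. We prove that when $k\ge3$ and $l/n>1$ there is no other nonzero solution
in closed form, up to translation, even if ``closed form'' is understood very
broadly.

The closest earlier results concern solutions that are meromorphic in the whole
plane. Eremenko, Liao and Ng~\cite{eln} proved that such a solution of a
polynomial equation $P(y^{(k)},y)=0$ is a possibly degenerate elliptic function
if it has a pole. Gallagher~\cite{gal} treated monomial equations, and the entire
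solutions were recently classified by Eremenko, Ng and Zhang~\cite{enz} and by
Marques~\cite{mar}. These theorems do not cover multivalued solutions, and
closed-form expressions are in general multivalued. Our results apply to every
local solution.

The model for such results is the irreducibility of the first Painlev\'e
equation, due to Nishioka~\cite{nis} and Umemura~\cite{ume}. From them we take
the formulation by transcendence degrees and the use of leading terms with
respect to a weight. In higher order, the impossibility of lowering the order,
called strong minimality, is known for equations with generic
coefficients~\cite{df,jao}. Our equation is far from generic. The main new step
is a residue count, combined with an inequality for the Kovalevskaya exponents of
the power solution.

\section*{The Nonlinear Differential Equation and all its Closed-Form Solutions}

Let $k,l,n$ be integers with $k\ge3$ and $p=l/n>1$. The equation is
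\begin{equation}\label{eq}
\left(\frac{\rmd^ky}{\rmd x^k}\right)^n=y^l .
\end{equation}
The solutions of~\cite{nair} and their translates are
\begin{equation}\label{power}
y=a(x-c)^m,\qquad m=\frac{nk}{n-l},\qquad a^{l-n}=[m(m-1)\cdots(m-k+1)]^n .
\end{equation}
Put $\alpha=-m=k/(p-1)>0$ and $w_j=\alpha+j$, so that $w_k=pw_0$. We call a
nonzero solution a \emph{power solution} if
\[
B=\alpha yy''-(\alpha+1)y'^2
\]
vanishes. This condition says $(\alpha y/y')'=-1$, so for functions of $x$ it is
equivalent to~\eqref{power}.

A meromorphic function on a disc has a \emph{closed form} if it lies in the last
field of a finite chain $\C=F_0\subset F_1\subset\cdots$ of differential fields
of meromorphic functions on some smaller disc, where each step
$F_i\subset F_{i+1}$ is of one of three kinds.
\begin{enumerate}
\item[(i)] It is an extension of transcendence degree at most two.
\item[(ii)] It adjoins a solution of a linear differential equation of any order
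over $F_i$.
\item[(iii)] It adjoins the compositions $\varphi(f_1,\dots,f_g)$, where
$f_1,\dots,f_g\in F_i$ and $\varphi$ runs over those rational functions on an
abelian variety $\C^g/\Lambda$ for which the composition is defined.
\end{enumerate}
Step (i) allows us to solve any algebraic differential equation of order at most
two over $F_i$. Thus the class contains the elementary, Liouvillian, elliptic,
hypergeometric and Painlev\'e functions, and their compositions and integrals.

\begin{theorem}\label{t1}
Every nonzero solution of \eqref{eq} that has a closed form is one of the
functions~\eqref{power}.
\end{theorem}

Let $F$ be a differential field of characteristic zero, and let $y$ be a solution
in an extension of $F$. Write $d(y/F)$ for the transcendence degree of
$F(y,y',y'',\dots)$ over $F$. It is the least order of an algebraic differential
equation over $F$ satisfied by $y$.

\begin{theorem}\label{t2}
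If $y$ is transcendental over $F$ and is not a power solution, then
$d(y/F)\ge3$.
\end{theorem}

For even $k=2r+2$, equation~\eqref{eq} has the energy integral
\begin{equation}\label{H}
H=\sum_{j=1}^{r}(-1)^{j-1}y^{(j)}y^{(k-j)}+\frac{(-1)^r}{2}\bigl(y^{(r+1)}\bigr)^2
-\frac{yy^{(k)}}{p+1}.
\end{equation}

\begin{theorem}\label{t3}
Let $y$ be as in Theorem~\ref{t2}, and let $H\in F$ if $k$ is even. Then
$d(y/F)=k$ for odd $k$, and $d(y/F)=k-1$ for even $k$, in each of these cases:
\begin{enumerate}
\item[(a)] $k=3$ or $4$, and $p>1$ is any rational number;
\item[(b)] $k\ge5$ is odd, and the rational number $p>1$ lies outside a finite
set depending only on $k$;
\item[(c)] $k\ge6$ is even, and $p$ is an integer outside a set of density zero
depending only on $k$.
\end{enumerate}
\end{theorem}

\subsection*{Reduction by scaling}

If $y\ne0$, then $y',\dots,y^{(k)}$ are nonzero and $y^{(k+1)}=py'y^{(k)}/y$. Put
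\[
\delta=\frac{y}{y'}\frac{\rmd}{\rmd x},\qquad
q_j=\frac{\delta y^{(j)}}{y^{(j)}}=\frac{y\,y^{(j+1)}}{y'\,y^{(j)}},\qquad
s=q_1\cdots q_{k-1}=\frac{y^{k-1}y^{(k)}}{y'^k}.
\]
Then $q_k=p$ and
\begin{equation}\label{lv}
q_{j+1}=q_j+q_1-1+\frac{\delta q_j}{q_j}\qquad(1\le j\le k-1).
\end{equation}
We also regard \eqref{lv} as defining a vector field $\delta$ on the torus
$T=(\C^*)^{k-1}$. Its only zero in $T$ is the point $q^*$ with
$q_j^*=1+j/\alpha$. With $u=q_1-q_1^*$ we have
\begin{equation}\label{su}
\delta s=-kus,\qquad B=\alpha y'^2u .
\end{equation}
Since $y^{(j)}=y(y'/y)^jq_1\cdots q_{j-1}$ and $(y'/y)^{kn}=y^{l-n}s^{-n}$, we
also have
\begin{equation}\label{mon}
\bigl(y^{(j)}\bigr)^{kn}=y^{knw_j/w_0}\times
(\text{a Laurent monomial in }q_1,\dots,q_{k-1}).
\end{equation}
For even $k$ we can write $H=yy^{(k)}h(q)$, where $h$ is a Laurent polynomial
over $\Q$ and $\delta h=-(p+1)h$.

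Define a polynomial $\chi$ of degree $k-1$ by
\begin{equation}\label{chi}
(\rho+1)\chi(\rho)=w_k-w_0\prod_{j=0}^{k-1}\Bigl(1-\frac{\rho}{w_j}\Bigr).
\end{equation}
Note that $\chi(0)=k$. The roots of $\chi$, together with $-1$, are the
Kovalevskaya exponents~\cite{yos} of the solution~\eqref{power}.

\begin{lemma}\label{roots}
The eigenvalues of the linear part of $\delta$ at $q^*$ are the numbers
$-\rho/\alpha$ with $\chi(\rho)=0$. Every root of $\chi$ satisfies
\begin{equation}\label{ineq}
\re\frac1\rho<\frac1{2\alpha+2}.
\end{equation}
\end{lemma}

\begin{proof}
The equations for an eigenvector $(c_1,\dots,c_{k-1})$ with eigenvalue
$-\rho/\alpha$ are
\begin{equation}\label{rec}
c_{j+1}=(1-\rho/w_j)c_j+c_1\quad(1\le j\le k-1),\qquad c_k=0 .
\end{equation}
By induction the recursion gives the polynomial identity
\[
(\rho+1)c_j=c_1\Bigl[w_j-w_0\prod_{i=0}^{j-1}(1-\rho/w_i)\Bigr].
\]
Hence $c_k=c_1\chi(\rho)$, which proves the first claim.

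If a root violates \eqref{ineq}, then $|w_1-\rho|\le w_1$. It follows that
$|w_j-\rho|\le w_j$ for $j\ge1$ and $|w_0-\rho|\le\alpha+2$. Now \eqref{chi} gives
$\alpha+k\le\alpha+2$, contrary to $k\ge3$.
\end{proof}

\begin{lemma}\label{ind}
Let $K$ be a field of characteristic zero and $\kappa\in K$. Let $\delta$ be a
derivation of $K((z))$ that sends every series $cz^i+O(z^{i+1})$ to a series
$\kappa icz^i+O(z^{i+1})$. If $q_1,\dots,q_{k-1}\in K((z))$ satisfy \eqref{lv} and
$u$ has finite order $\nu\ge1$, then $\chi(-\alpha\kappa\nu)=0$.
\end{lemma}

\begin{proof}
Induction in \eqref{lv} gives $q_j=q_j^*+c_jz^\nu+O(z^{\nu+1})$. Here $c_1\ne0$,
and the $c_j$ satisfy \eqref{rec} with $\rho=-\alpha\kappa\nu$.
\end{proof}

\subsection*{Relations of the first order}

Replacing $F$ by its algebraic closure does not change $d(y/F)$. So in
Lemmas~\ref{one} and~\ref{infty} we take $F$ algebraically closed, and we put
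$E=F(y,\dots,y^{(k)})$.

\begin{lemma}\label{one}
If $d(y/F)=1$, then $y$ is a power solution.
\end{lemma}

\begin{proof}
Suppose $B\ne0$. Let $v$ be a place of the function field $E/F$, with local
parameter $z$. Under the embedding $E\subset F((z))$ the derivation is
\[
\Bigl(\sum a_iz^i\Bigr)'=\sum a_i'z^i+z'\sum ia_iz^{i-1},
\]
because both sides are derivations and they agree on $F(z)$. Put $e=1-v(z')$,
allowing $e=-\infty$.

If $e\le0$, differentiation never lowers $v$. Then $pv(y)=v(y^{(k)})\ge v(y)$, so
$v(y)\ge0$ and $v(B)\ge0$.

Let $e\ge1$. Then $v(f')=v(f)-e$ whenever $v(f)\ne0$. If $v(y)\ge0$, then
$y^{(k)}$ has no pole. Hence no lower derivative has one, and again $v(B)\ge0$.
If $v(y)<0$, then $pv(y)=v(y)-ke$, so $v(y)=-\alpha e$ and
$v(y')=-(\alpha+1)e$. The derivation $\delta$ has the form required in
Lemma~\ref{ind}, with $\kappa=1/v(y)$. In particular
$q_1=v(y')/v(y)+O(z)=q_1^*+O(z)$. Therefore $v(u)/e$ is a positive root of $\chi$,
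and \eqref{ineq} gives $v(u)>(2\alpha+2)e$. By \eqref{su}, $v(B)>0$.

Thus $B$ has no poles, and it vanishes at every pole of $y$. Since $y\notin F$ has
a pole, $B=0$, a contradiction.
\end{proof}

\subsection*{Relations of the second order}

An \emph{invariant variety} will mean an irreducible closed algebraic subvariety
of $T$ whose ideal is stable under $\delta$.

\begin{lemma}\label{infty}
If $d=d(y/F)\ge1$, there is an invariant variety $W$ of dimension $d-1$. If $k$ is
even and $H\in F$, we may take $W\subset\{h=0\}$.
\end{lemma}

\begin{proof}
Choose $N>0$ so that $N/w_j$ is an integer for $0\le j<k$, and put
$f_j=(y^{(j)})^{N/w_j}$. The locus of $(f_0,\dots,f_{k-1})$ over $F$ has
dimension $d$. Choose $d$ linear forms over $\Q$ with no common zero on the part
at infinity of its projective closure, and let $g_1,\dots,g_d$ be their values at
$(f_0,\dots,f_{k-1})$. By Noether normalization, $E$ is a finite extension of the
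purely transcendental field $F(g_1,\dots,g_d)$.

Put $t_i=g_i/g_1$, and let $K$ be the algebraic closure of $F(t_2,\dots,t_d)$. By
Puiseux's theorem, $E$ embeds in $K((g_1^{-1/M}))$ for some $M$. Let $v$ be the
order of a series, normalized by $v(g_1)=-N$. Then $\min_jv(f_j)=-N$. Indeed, if
the minimum were smaller, the leading coefficients would give a point at infinity
where all our linear forms vanish. Hence $v(y^{(j)})\ge-w_j$ for $j<k$, with at
least one equality. By \eqref{eq} the inequality also holds for $j=k$. It follows
that $v(f_j')\ge-N-1$, and so $v(g_1'/g_1)\ge-1$ and $v(t_i')\ge-1$.

Let $\partial_0$ extend the derivation of $F$ and annihilate $g_1,t_2,\dots,t_d$.
For $f\in E$,
\[
f'=\partial_0f+\sum_{i\ge2}t_i'\frac{\partial f}{\partial t_i}
+\frac{g_1'}{g_1}\,g_1\frac{\partial f}{\partial g_1}.
\]
The operators $\partial_0$, $\partial/\partial t_i$ and $g_1\partial/\partial g_1$
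act termwise and do not lower $v$. Therefore $v(f')\ge v(f)-1$ on $E$. The one
equality found above now forces $v(y)=-w_0$. Then $v(y^{(k)})=-w_k$, and so
$v(y^{(j)})=-w_j$ for all $j\le k$.

Consequently the $q_j$ are units for $v$. Moreover $v(\delta f)\ge v(f)$ on $E$,
and $v(\delta f)\ge1$ on $F$. So the residues $\bar q_j\in K^*$ satisfy \eqref{lv}
for an $F$-linear derivation, and their locus $W$ over $F$ is invariant. By
\eqref{mon}, the residues of the $f_j/f_0$ are algebraic over $F(\bar q)$, and
hence so are the $t_i$. Thus $\dim W=d-1$. If $H\in F$, then $v(h(q))>0$, so
$h(\bar q)=0$. Finally, $W$ is defined over a countable algebraically closed
field, which we embed in $\C$.
\end{proof}

\begin{lemma}\label{curve}
There is no invariant curve.
\end{lemma}

\begin{proof}
Let $C$ be the compact Riemann surface of such a curve. The field $\delta$ is not
identically zero on $C$, so there is a meromorphic differential $\eta$ with
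$\rmd f=(\delta f)\eta$ for all meromorphic $f$. Also $u\not\equiv0$, since
otherwise \eqref{lv} gives $q\equiv q^*$. Equations \eqref{su} and \eqref{lv}
become
\begin{equation}\label{forms}
\frac{\rmd s}{s}=-ku\eta,\qquad
q_{j+1}\eta=q_j\eta+q_1\eta-\eta+\frac{\rmd q_j}{q_j}.
\end{equation}
For $P\in C$ put
\[
\mu_P=\ord_Pu-\frac2k\ord_Ps+2q_1^*\res_P\eta .
\]
Each of the three terms sums to zero over $C$, so $\sum_P\mu_P=0$. By
\eqref{forms}, $u$ is finite at every pole of $\eta$. This leaves three cases.

\emph{Case 1: $\eta$ is holomorphic at $P$.} Let $\ord_P\eta=e-1$, so that
$e\ge1$. By \eqref{forms}, each $q_j\eta$ has at most a simple pole. Its residue
$b_j$ satisfies
\[
b_1=-\tfrac1k\ord_Ps,\qquad b_{j+1}=b_j+b_1+\ord_Pq_j,\qquad b_k=0 .
\]
Also $\ord_Pq_j\ge-e$, with equality if $b_j\ne0$. Put $\theta=e-b_1$. Then
$b_{j+1}\ge b_j-\theta$, with equality if $b_j\ne0$. If $\theta\le0$, we get
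$0<b_1\le b_k$, which is false. So $\theta>0$, and a negative $b_j$ would force
$b_k<0$. Thus $b_1\ge0$ and $b_2=2b_1+\ord_Pq_1\ge0$. Hence $\ord_Pu\ge-2b_1$. We
conclude that $\ord_Ps\le0$ and $\mu_P\ge0$.

\emph{Case 2: $\eta$ has a pole and $u(P)\ne0$.} By \eqref{forms} the pole is
simple, with residue $\beta$ say, and all the $q_j$ are finite at $P$. The integer
$\ord_Ps=-ku(P)\beta$ is nonzero. So it is positive, and some $q_j$ vanishes at
$P$. For the least such $j$, \eqref{forms} gives $0=q_j(P)=1+j(q_1(P)-1)$. Thus
$0\le q_1(P)<1$. It follows that $u(P)<0$, that $\beta>0$, and that
$\mu_P=2q_1(P)\beta\ge0$.

\emph{Case 3: $\eta$ has a pole and $\nu=\ord_Pu\ge1$.} Lemma~\ref{ind} applies,
with $\kappa=1/\res_P\eta$ if the pole is simple and $\kappa=0$ otherwise. Since
$\chi(0)\ne0$, the pole is simple and $\res_P\eta=-\alpha\nu/\rho$ for a root
$\rho$ of $\chi$. Then $\ord_Ps=0$, and \eqref{ineq} gives
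\[
\re\mu_P=\nu\Bigl(1-\re\frac{2\alpha+2}{\rho}\Bigr)>0 .
\]

Since $\sum\mu_P=0$, Case 3 does not occur. Every pole of $\eta$ then has a
positive residue, so Case 2 does not occur either. By Case 1, $s$ has no zeros
and is constant. Then $u\equiv0$ by \eqref{forms}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Lemma~\ref{one} excludes $d(y/F)=1$. Lemmas~\ref{infty} and~\ref{curve} exclude
$d(y/F)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We use the standard argument of~\cite{nis,ume}. Suppose that $y\ne0$ has a closed
form and is not a power solution. It is not constant, so for some $i$ it is
transcendental over $F_i$ and lies in the algebraic closure $\overline F$ of
$F_{i+1}$. By Theorem~\ref{t2}, this step is not of kind (i).

For a step of kind (ii), write the linear equation as a homogeneous system
$Y'=AY$ over $F_i$. Let $Z$ be a square matrix of indeterminates over
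$\overline F$, set $Z'=AZ$, and put $L=F_i(Z)$. Then $Z^{-1}Y$ has derivative
zero.

For a step of kind (iii), let $\mathcal A=\C^g/\Lambda$. Extend the derivation to
the function field $\overline F(\mathcal A)$ by
$\varphi'=\sum_j f_j'\,\partial_j\varphi$ for $\varphi\in\C(\mathcal A)$, and put
$L=F_i(\mathcal A)$. The generic point of $\mathcal A$ and the point
$(f_1,\dots,f_g)\bmod\Lambda$ satisfy the same translation invariant system. So
the coordinates of their difference have derivative zero.

In both cases $y$ is transcendental over $L$, and algebraic over an extension
$L(c_1,\dots,c_t)$ with all $c_j'=0$. Take the least $j$ for which $y$ is
algebraic over $L(c_1,\dots,c_j)$. Then $d(y/L(c_1,\dots,c_{j-1}))=1$, contrary
to Theorem~\ref{t2}.
\end{proof}

\subsection*{Relations of higher order}

By Theorem~\ref{t2} and Lemma~\ref{infty}, Theorem~\ref{t3} follows from this
statement:
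\begin{quote}
$(*)$\quad For odd $k$, the only invariant variety of positive dimension is $T$.
For even $k$, the only one contained in $S=\{h=0\}$ is $S$.
\end{quote}
The function $h+1/(p+1)$ is $1/q_{k-1}$ times a function of the other
coordinates. So $S$ is a graph, and it is smooth and irreducible of dimension
$k-2$. For $k=3,4$, statement $(*)$ is therefore Lemma~\ref{curve}. This proves
Theorem~\ref{t3}(a).

For larger $k$ we follow the plan that Coutinho and Pereira~\cite{cp} used for
generic foliations: find a singular point on the invariant variety, and then
permute the eigenvalues there. The first step is a form of Bott's vanishing
argument~\cite{bott}.

\begin{lemma}\label{bott}
Every invariant variety $W$ of dimension $e\ge1$ contains $q^*$.
\end{lemma}

\begin{proof}
Choose a positive integer $M$ with $M\alpha$ an integer. On $\C^k$, with
coordinates $\zeta_0,\dots,\zeta_{k-1}$, put $y_j=\zeta_j^{Mw_j}$ for $j<k$ and
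$y_k=\zeta_0^{Mw_k}$. By \eqref{mon}, the functions $q_j=y_0y_{j+1}/(y_1y_j)$
define a finite covering of $T$ by the torus of $\PP^{k-1}$. Let
$\widetilde W\subset\PP^{k-1}$ be the closure of a component of the preimage of
$W$. The vector field $X$ on $(\C^*)^k$ given by $Xy_j=y_{j+1}$ for $j<k$ is
tangent to the cone over $\widetilde W$. For $0\le i<j<k$ put
\[
\Delta_{ij}=M(w_iy_iy_{j+1}-w_jy_jy_{i+1}),\qquad
\beta_{ij}=\frac{y_{j+1}\,\rmd y_i-y_{i+1}\,\rmd y_j}{\Delta_{ij}} .
\]
The form $\beta_{ij}$ is invariant under scalar multiplication. It takes the
value $1$ on the radial vector field and the value $0$ on $X$.

At a common zero $\zeta\ne0$ of the $\Delta_{ij}$ there is a $\lambda$ with
$y_{j+1}=\lambda w_jy_j$ for all $j<k$. Then $y_0\ne0$, so $y_k\ne0$ and
$\lambda\ne0$. Hence $\zeta$ lies in the torus, over $q^*$.

Suppose $q^*\notin W$. Then the open sets $\Delta_{ij}\ne0$ cover $\widetilde W$.
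A partition of unity combines the $\beta_{ij}$ into a connection form $\beta$ of
type $(1,0)$ for the tautological bundle near $\widetilde W$, with $\beta(X)=0$.
By the Chern--Weil formula,
$\int_{\widetilde W}(\rmd\beta)^e=\int_{\widetilde W}(\bar\partial\beta)^e$ is a
nonzero multiple of $\deg\widetilde W$. On the other hand
$\iota_X\bar\partial\beta=0$, and $X$ projects to a nonzero tangent vector at each
smooth point of $\widetilde W$ in the torus. So $(\bar\partial\beta)^e$ vanishes
on $\widetilde W$, a contradiction.
\end{proof}

Call a formal germ at $q^*$ \emph{algebraic} if it is defined by algebraic power
series. We use the following standard facts about such germs (see~\cite{art}).
Their irreducible components, intersections and singular loci are algebraic, and
an algebraic germ has the same dimension as its Zariski closure. These operations
preserve invariance under $\delta$. Since $\delta$ and $q^*$ are defined over
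$\Q$, the automorphisms of $\C$ also act on the invariant algebraic germs. We call
the images of a germ its conjugates.

To find the Galois group of $\chi$, put $f(\xi)=\xi(\xi+1)\cdots(\xi+k-1)$ and
$t=\alpha+1$. Under the substitution $\xi=\alpha-\rho$, the roots of $\chi$
correspond to those of
\begin{equation}\label{quot}
\frac{f(\xi)-f(t)}{\xi-t}.
\end{equation}
The polynomial $f$ has one simple critical point between any two consecutive
zeros. It is odd or even about the point $-(k-1)/2$, according to the parity of
$k$. Since $f(\xi+1)/f(\xi)=(\xi+k)/\xi$, the absolute critical values increase
strictly as we move away from this centre.

\subsection*{Odd orders}

\begin{lemma}\label{two}
If $\chi$ is irreducible over $\Q$ and its Galois group is doubly transitive, then
$T$ is the only invariant variety of positive dimension.
\end{lemma}

\begin{proof}
The rational linear relations among the roots form a submodule of the permutation
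module $\Q^{k-1}$. By double transitivity, that module is the sum of the trivial
module and one nontrivial irreducible module. The roots are distinct, and their
sum $1+\sum_{j<k}w_j$ is nonzero. So the submodule contains neither summand, and
the roots are linearly independent over $\Q$.

By Poincar\'e's formal linearization theorem there are formal coordinates $z_\rho$
at $q^*$ with $\delta z_\rho=-(\rho/\alpha)z_\rho$. Distinct monomials have
distinct eigenvalues, so every invariant ideal is generated by monomials.

Let $W\ne T$ be an invariant variety of positive dimension. By Lemma~\ref{bott} it
has a branch at $q^*$, and this branch is a proper nonzero coordinate subspace.
Fix an axis in it. By double transitivity, the conjugates of the branch that
contain this axis intersect in the axis alone. So the axis is algebraic, and its
Zariski closure is an invariant curve. This contradicts Lemma~\ref{curve}.
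\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
For odd $k$ the $k-1$ critical values of $f$ are distinct, so its monodromy group
is the symmetric group $S_k$. Treat $t$ as an indeterminate. Then \eqref{quot} has
Galois group $S_{k-1}$ over both $\C(t)$ and $\Q(t)$. Its local monodromy is a
transposition at each of the $(k-1)(k-2)$ noncritical points $t$ for which $f(t)$
is a critical value.

Let $G\subset S_{k-1}$ be a proper subgroup of index $N$, and let $C_G$ be the
corresponding cover of the $t$-line. Let $b$ be the number of transpositions
outside $G$. The transpositions in $G$ form a disconnected graph on $k-1$
vertices, so $b\ge k-2$. Each transposition moves $Nb/\binom{k-1}{2}$ cosets of
$G$. The Riemann--Hurwitz formula gives
\[
2\,\mathrm{genus}(C_G)-2\ge-2N+Nb\ge N(k-4)>0 .
\]
By Faltings' theorem~\cite{fal}, a curve of genus at least two has finitely many
rational points. If the Galois group at an unramified rational value of $t$ lies
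in a conjugate of $G$, then $C_G$ has a rational point over that value. So the
group is $S_{k-1}$ for all but finitely many rational $t$, and Lemma~\ref{two}
gives $(*)$.
\end{proof}

\subsection*{Even orders}

\begin{proof}[Proof of Theorem~\ref{t3}(c)]
Let $k=2r+2$ with $r\ge2$. Then $f(\xi)=\phi\bigl((\xi+\frac{k-1}2)^2\bigr)$,
where $\phi$ has degree $r+1$. The $r$ critical values of $\phi$ are distinct and
differ from $\phi(0)$. So the monodromy group of $f$ maps onto $S_{r+1}$ and
contains a single sign change. It is therefore the full group of signed
permutations of $r+1$ letters.

Put $\sigma=2\alpha+k-1$. The roots of $\chi$ are $\sigma+1$ and $r$ pairs
$\rho_i^\pm=\sigma/2\pm\tau_i$. For indeterminate $p$, the Galois group acts on
the $\tau_i$ by all signed permutations. By Hilbert's irreducibility
theorem~\cite{ser}, this remains true, and the roots of \eqref{chi} remain
distinct, for all integers $p$ outside a set of density zero. Fix such an integer
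with $p>2k+1$, so that $\alpha<1/2$. The sign changes show that
$1,\tau_1,\dots,\tau_r$ are linearly independent over $\Q$.

\medskip\noindent\emph{Step 1: two possible germs.}
Since $\delta h=-(p+1)h$ and $p+1=(\sigma+1)/\alpha$, the eigenvalues of $\delta$
along $S$ at $q^*$ are the $-\rho_i^\pm/\alpha$. The linear independence shows
that none of these is a sum of two or more of them. So $S$ has formal coordinates
$z_i^\pm$, unique up to scalars, with
$\delta z_i^\pm=-(\rho_i^\pm/\alpha)z_i^\pm$. The eigenspaces of $\delta$ are
exactly the weight spaces of the torus action
$z_i^\pm\mapsto t_0t_i^{\pm1}z_i^\pm$. Hence each invariant germ in $S$ is the
cone over a torus-stable subvariety of $\PP^{2r-1}$. Letting $t_i\to0$ or
$\infty$, we see that such a subvariety lies in the span of the coordinate points
it contains.

Suppose that $(*)$ fails. Let $W\subsetneq S$ be an invariant variety of least
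positive dimension, and let $Y\subset\PP^{2r-1}$ correspond to one of its branches
at $q^*$. By Lemma~\ref{curve}, $\dim Y\ge1$. By minimality, $Y$ is smooth, and
any conjugate of $Y$ or branch of $W$ that meets $Y$ equals $Y$. So the coordinate
points on $Y$ form a block for the Galois group, with at least two elements. Such
a block is either one pair $\{\rho_i^+,\rho_i^-\}$ or the whole set. In the first
case $Y$ is the line through the pair.

In the second case $Y$ equals all its conjugates and is the only branch of $W$.
Its tangent space at the coordinate point of $z_1^+$ is spanned by coordinate
directions, and the stabilizer of $\rho_1^+$ permutes these directions. So they
include either all or none of the $z_j^\pm$ with $j\ne1$. If they include none,
then $Y$ is a curve, hence an orbit closure with only two fixed points. This is
impossible, because $2r\ge4$. So $Y$ is a hypersurface, with tangent hyperplane
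$z_i^\mp=0$ at the coordinate point of $z_i^\pm$. If its degree is $\nu$, its
equation contains all the monomials $(z_i^\pm)^{\nu-1}z_i^\mp$. They must have the
same torus weight, so $\nu=2$. Thus $Y$ is a quadric $\sum c_iz_i^+z_i^-=0$.

\medskip\noindent\emph{Step 2: the original variables.}
On $\C^k$ give the coordinate $y_j$ the weight $w_j$, write
$\partial_j=\partial/\partial y_j$, and put
\[
y_k=y_0^p,\qquad D=\sum_{j=0}^{k-1}y_{j+1}\partial_j,\qquad
\Omega=\sum_{j=0}^r(-1)^j\,\rmd y_j\wedge\rmd y_{k-1-j}.
\]
The derivation $D$ raises weights by $1$. The symplectic form $\Omega$ has weight
$\sigma$, and $\iota_D\Omega=\rmd H$. The map $q:(\C^*)^k\to T$ is a submersion.
The closure $V$ of $q^{-1}(W)$ is weighted homogeneous and $D$-invariant, and it
lies in $\{H=0\}$.

Fix $P\in q^{-1}(q^*)$ and put $\lambda=y_1(P)/(\alpha y_0(P))$. The vector field
$\Xi=\sum_{j<k} w_jy_j\partial_j-D/\lambda$ vanishes at $P$. By
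Lemma~\ref{roots}, its eigenvalues there are the roots of $\chi$, together with
$-1$ in the direction of the fibre of $q$.

\medskip\noindent\emph{Step 3: $Y$ is not a line.}
Suppose it is. Replace $V$ by the component that contains the branch over $Y$ at
$P$. It has dimension three. The Lie derivative $L_\Xi\Omega$ equals
$\sigma\Omega$, so $\Omega$ pairs two eigenvectors of $\Xi$ only if their
eigenvalues add up to $\sigma$. Being nondegenerate, $\Omega$ does pair the
eigenvectors of $\rho_i^+$ and $\rho_i^-$, and these are tangent to our branch.
Thus on $V$ we have $\Omega\ne0$ and $\iota_D\Omega=0$.

The rational $3$-form $\omega=\rmd y_0\wedge\Omega/y_1$ on $V$ therefore satisfies
$\iota_D\omega=\Omega\ne0$ and $L_D\omega=0$. So the functions
\[
\pi_{abc}=(\rmd y_a\wedge\rmd y_b\wedge\rmd y_c)/\omega
\]
satisfy a linear system $D\pi=A\pi$ with polynomial coefficients. We have
$\pi_{012}\ne0$, since a relation among $y_0,y_1,y_2$ would give $\dim V\le2$. The
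weight of $\pi_{012}$ is $3\alpha+3-(\sigma-1)=\alpha+5-k<0$. Hence $\pi_{012}$
has a pole along a homogeneous prime divisor $\Gamma$ of the normalization of $V$.

In characteristic zero, a derivation of an affine domain preserves its
normalization~\cite{sei}. If $\Gamma$ were not invariant, $D$ would increase the
highest pole order of the $\pi_{abc}$ along $\Gamma$, and the linear system
forbids this. So the image of $\Gamma$ in $\C^k$ is an invariant homogeneous
surface. No $y_j$ vanishes identically on it, since otherwise $y_k$, then $y_0$,
and then all coordinates would. Its image under $q$ is thus an invariant curve,
contrary to Lemma~\ref{curve}.

\medskip\noindent\emph{Step 4: $Y$ is not a quadric.}
Suppose it is. The ring $R=\C[y_0,\dots,y_{k-1}]/(H)$ is factorial by Nagata's
criterion: $y_1$ is prime in $R$ because $k\ge6$, and $R[1/y_1]$ is a localized
polynomial ring. So the ideal of $V$ in $R$ has a weighted homogeneous generator
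$Q$, unique up to a scalar. Let $\epsilon$ be a primitive $k$th root of unity. The
substitution $y_j\mapsto\epsilon^jy_j$ preserves $H$ and $q$, so it multiplies $Q$
by a scalar.

Write $DQ=UQ$ in $R$. The element $U$ has weight $1$, so it involves only $y_0$.
But the substitution multiplies $U$ by $\epsilon$. Hence $U=0$, and $\Xi$
multiplies $Q$ by its weight. At $P$, the function $Q$ is a unit times
$\sum c_iz_i^+z_i^-$. So its weight is $\rho_i^++\rho_i^-=\sigma$. Since $H$ has
weight $\sigma+1$, we may regard $Q$ as a polynomial, and $DQ=cH$ with $c\in\C$.

For each monomial $\prod y_j^{e_j}$ of $Q$ we have $\sum je_j\le\sigma<k$. These
sums are congruent modulo $k$, so they are equal. Hence $Q$ is also homogeneous
in the ordinary sense. Write $D=D_0+y_0^p\partial_{k-1}$, and compare ordinary
degrees in $DQ=cH$.

If $c=0$, then $D_0Q=\partial_{k-1}Q=0$. The relations
$[\partial_j,D_0]=\partial_{j-1}$ then make $Q$ constant, which it is not. So we
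may take $c=1$. Then $Q$ has degree two, and $Q=\sum_{j=0}^ra_jy_jy_{k-1-j}$.
Comparing coefficients with \eqref{H} gives
\[
a_0=-\frac1{p+1},\qquad a_{j-1}+a_j=(-1)^{j-1}\quad(1\le j\le r),\qquad
a_r=\frac{(-1)^r}2 .
\]
The last two conditions give $a_0=r+\frac12$, which contradicts the first. This
proves $(*)$.
\end{proof}

\subsection*{Illustration}

Take $k=3$, $l=6$ and $n=4$. By Theorem~\ref{t1}, the nonzero closed-form
solutions of $(y''')^4=y^6$ are exactly $y=\pm336^2(x-c)^{-6}$.

The hypothesis of Lemma~\ref{two} can be checked by hand in a given case. For
$y^{(5)}=y^2$ we have $\alpha=5$. With $z=\xi+2$, the polynomial \eqref{quot} is
\[
z^4+8z^3+59z^2+472z+3780\equiv(z-5)(z^3+2z^2+3z+3)\pmod{11}.
\]
The cubic has no root modulo $11$. The quartic has no real root, because $z=8$ is
the only real solution of $z(z^2-1)(z^2-4)=30240$, and it is simple. So the
quartic is irreducible, and its Galois group contains a $3$-cycle and is doubly
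transitive. Hence, apart from $0$ and $-15120(x-c)^{-5}$, no solution of
$y^{(5)}=y^2$ satisfies an algebraic differential equation of order less than five
over a differential field of closed-form functions.

\section*{Discussion}

Theorem~\ref{t1} turns the particular solution of~\cite{nair} into a complete
list, for every order $k\ge3$ and every exponent $l/n>1$. In the cases of
Theorem~\ref{t3}, the same proof allows step (i) to have any transcendence degree
up to $k-1$ for odd $k$, and up to $k-2$ for even $k$. These bounds are best
possible, because the equation itself, or its energy integral, has the next
order.

Neither hypothesis of Theorem~\ref{t1} can simply be removed. The equation
$y''=y^2$ has elliptic solutions, and $(y^{(4)})^3=y^{-5}$ has the solution
$3^{-3/4}(1+x^2)^{3/2}$. We have not classified the closed-form solutions for
$l/n<1$. Nor have we determined the exceptional sets in Theorem~\ref{t3}(b)
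and~(c). We know of no exponent $p>1$ for which the conclusion of that theorem
fails.

\end{document}
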